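\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\DD}{\operatorname{D}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\vpd}{\operatorname{vpd}}
\newcommand{\cidim}{\operatorname{CI-dim}}
\newcommand{\ucidim}{\operatorname{CI^{*}-dim}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\len}{\lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
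\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[CI-dimension and virtual projective dimension]
{Modules of finite complete intersection dimension and infinite virtual projective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A module over a local ring has finite complete intersection dimension if it acquires finite projective dimension after a flat extension of the ring followed by a deformation. The older notion of virtual projective dimension allows essentially no flat extension other than completion. We prove that the two finiteness conditions are different. For each $n\geq 2$ we construct a periodic module of complete intersection dimension zero for which the closed fibre of every usable flat extension has multiplicity divisible by $n$. We deduce that finite virtual projective dimension is not preserved by localization. The obstruction comes from a count of lengths in local cohomology.
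\end{abstract}

\maketitle

\section*{Introduction}

All rings below are commutative, and local rings are noetherian. Let $(R,\m)$ be a local ring and $M$ a finitely generated $R$-module. A \emph{quasi-deformation} of $R$ is a diagram of local homomorphisms
\[
R\longrightarrow R'\longleftarrow Q
\]
in which $R\to R'$ is flat and $Q\to R'$ is surjective with kernel generated by a regular sequence. Its \emph{closed fibre} is $R'/\m R'$. We call it \emph{adapted to $M$} if $\pd_Q(M\otimes_RR')<\infty$. The complete intersection dimension $\cidim_R(M)$ of Avramov, Gasharov and Peeva \cite{AGP} is the infimum of $\pd_Q(M\otimes_RR')-\pd_Q(R')$ over all quasi-deformations. Allowing only regular closed fibres gives Takahashi's upper complete intersection dimension $\ucidim_R(M)$; see \cite{Takahashi}. Avramov's virtual projective dimension $\vpd_R(M)$, introduced in \cite{Avramov}, is finite when there is an adapted quasi-deformation in which $R'$ is the completion of $R$, or of $R[Y]_{\m R[Y]}$ if $R/\m$ is finite. Thus
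\[
\vpd_R(M)<\infty\ \Longrightarrow\ \ucidim_R(M)<\infty\ \Longrightarrow\ \cidim_R(M)<\infty .
\]

The central statement of the paper, proved in a sharper form as Theorem \ref{thm:main}, is that the last condition implies neither of the others.

\begin{thm}\label{thm:intro}
For every field $k$ and every integer $n\geq 2$ there exist a complete local $k$-algebra $R$ of dimension $4$ and a finitely generated $R$-module $M$ with $\cidim_R(M)=0$, such that the closed fibre of every quasi-deformation adapted to $M$ has multiplicity divisible by $n$. In particular $\vpd_R(M)=\ucidim_R(M)=\infty$.
\end{thm}

By realizing a suitable closed fibre as a formal fibre, we obtain in Proposition \ref{prop:local} the next consequence.

\begin{cor}\label{cor:intro}
There exist a local ring $\Lambda$, a prime ideal $\p$ and a finitely generated $\Lambda$-module $N$ such that $\vpd_\Lambda(N)<\infty$ and $\vpd_{\Lambda_\p}(N_\p)=\ucidim_{\Lambda_\p}(N_\p)=\infty$.
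\end{cor}

These results give negative answers to both parts of the following question. It goes back to the introduction of CI-dimension as a variant of virtual projective dimension that is compatible with localization \cite[(1.6)]{AGP}. To our knowledge neither part had been settled.

\begin{quest}\label{Q1}
Does every module of finite CI-dimension have finite virtual projective dimension, or at least finite upper CI-dimension? Is finiteness of virtual projective dimension preserved by localization?
\end{quest}

Earlier work shows that the flat extension can be improved to some extent. One may always take $Q$ complete and the closed fibre artinian \cite[(1.14)]{AGP}. Sather-Wagstaff \cite[Theorem F]{SW} proved that the closed fibre may be taken Gorenstein as well, and Dey, Ferraro and Gheibi \cite{DFG} have recently treated the corresponding comparison for the injective versions of CI-dimension. Regularity of the closed fibre has been imposed as an extra hypothesis, for instance in \cite{Majadas}. Theorem \ref{thm:intro} shows that ``Gorenstein'' in Sather-Wagstaff's theorem cannot be replaced by ``regular'', or even by ``generically reduced''.

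The usual way to rule out deformations is to show that $\Ext^2_R(k,k)$ contains no suitable central element; see \cite[Theorem 3.5]{AHS}. That method rules out all adapted quasi-deformations at once, so it cannot answer Question \ref{Q1}. We use instead a Koszul Euler characteristic, which resembles a length count of Beck and Leamer \cite[proof of Theorem 8]{BL}. They consider a square matrix whose kernel and cokernel have finite length, and they read off the difference of the two lengths from long exact sequences of local cohomology. The sign of this difference controls the supports of high syzygies. We take the analogous difference on the dual of a local cohomology module of $R$, and we keep track of it modulo $n$. A flat extension multiplies it by the length of the closed fibre, while a deformation of the equation $xy=z^n$ forces it to be divisible by $n$.

Our rings are not Cohen--Macaulay, and the method depends on this. We do not answer the following question.

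\begin{quest}
Does finite CI-dimension imply finite upper CI-dimension over Cohen--Macaulay local rings?
\end{quest}

\section*{Results}

Length is written $\len(-)$. Let $N$ be a finitely generated module over a local ring $(R,\m)$, and let $\mathbf a$ be a sequence in $\m$ with $\len(N/(\mathbf a)N)<\infty$. We write $\chi(\mathbf a;N)$ for the Euler characteristic of the Koszul complex of $\mathbf a$ on $N$. For a single element this is
\[
\chi(x;N)=\len(N/xN)-\len(0:_Nx).
\]
When $R$ is complete, $\DD^i(R)$ denotes the Matlis dual of $\HH^i_\m(R)$; it is a finitely generated $R$-module. We refer to \cite{BH} for local duality and Koszul homology.

The first lemma is the length count of \cite{BL}, for one element acting on an arbitrary module.

\begin{lem}\label{lem:count}
Let $(R,\m)$ be a local ring, $N$ a finitely generated $R$-module and $x\in\m$ an element with $\len(N/xN)<\infty$. Then
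\[
\chi(x;N)=\len\big(0:_{\HH^1_\m(N)}x\big).
\]
This number is zero if $N$ has finite length, and it is positive otherwise.
\end{lem}

\begin{proof}
Put $\overline N=N/\HH^0_\m(N)$. The element $x$ is regular on $\overline N$. Since $\HH^0_\m(N)$ has finite length, the kernel and cokernel of $x$ on it have equal length, so the snake lemma gives $\chi(x;N)=\len(\overline N/x\overline N)$. Applying local cohomology to
\[
0\to\overline N\xrightarrow{\ x\ }\overline N\to\overline N/x\overline N\to0
\]
identifies $\overline N/x\overline N$ with the kernel of $x$ on $\HH^1_\m(\overline N)\cong\HH^1_\m(N)$. If $N$ has finite length, this module is zero. Otherwise $\dim(N)=1$, so $\HH^1_\m(N)$ has a nonzero socle, and $x$ kills that socle.
\end{proof}

The next lemma lets a periodic module dictate one of the equations of an adapted quasi-deformation. It also follows from the theory of cohomology operators \cite{Eisenbud,AB}; we give a direct argument.

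\begin{lem}\label{lem:generator}
Let $(Q,\n)$ be a local ring, $J\subseteq\n$ an ideal generated by a regular sequence, and $R'=Q/J$. Let $\varphi,\psi$ be $b\times b$ matrices with entries in $\n$, where $b\geq1$, such that $\varphi\psi=\psi\varphi=wI_b$ for some $w\in J$. Assume that
\[
\cdots\xrightarrow{\ \varphi\ }(R')^b\xrightarrow{\ \psi\ }(R')^b\xrightarrow{\ \varphi\ }(R')^b\to M'\to0
\]
is exact. If $\pd_Q(M')<\infty$, then $w\notin\n J$.
\end{lem}

\begin{proof}
Suppose that $w\in\n J$. Let $(K,\partial)$ be the Koszul algebra on a regular sequence generating $J$, and choose $e\in\n K_1$ with $\partial e=w$. Set $G_i=Q^b$ for $i\geq0$ and $G_i=0$ for $i<0$. For $i\geq 1$ let $\delta\colon G_i\to G_{i-1}$ be $\varphi$ or $\psi$ according as $i$ is odd or even. For $i\geq2$ let $\tau\colon G_i\to G_{i-2}$ be the identity. Both maps are zero in the remaining degrees. Then $\delta^2=w\tau$ and $\delta\tau=\tau\delta$. Define a map of degree $-1$ on $K\otimes_QG$ by
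\[
d(a\otimes g)=\partial a\otimes g+(-1)^{|a|}a\otimes\delta g-ea\otimes\tau g .
\]
The identities above, together with $e^2=0$ and $\partial(ea)+e\partial a=wa$, give $d^2=0$.

The augmentation $K\to R'$ induces a chain map from $K\otimes_QG$ to the given resolution $R'\otimes_QG$ of $M'$. Filter both sides by the degree in $G$. On the subquotients we get the quasi-isomorphisms $K\otimes_QG_i\to R'\otimes_QG_i$. Hence $K\otimes_QG$ is a free resolution of $M'$ over $Q$. Its differential has entries in $\n$, and it is nonzero in every degree $i\geq0$. Therefore $\pd_Q(M')=\infty$.
\end{proof}

For later reference we record three standard properties of $\chi$.

\begin{fact}\label{fact:chi}
Let $N$ be a finitely generated module over a local ring $(R,\m)$, and let $a,b\in\m$ satisfy $\len(N/(a,b)N)<\infty$.
\begin{enumerate}[(a)]
\item $\chi(a,b;N)=\chi(b;N/aN)-\chi(b;(0:_Na))$.
\item $\chi(a,b;N)$ does not change when an invertible $2\times2$ matrix is applied to the pair $(a,b)$.
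\item $\chi(a,b^n;N)=n\,\chi(a,b;N)$ for all $n\geq1$.
\end{enumerate}
Part (a) comes from the long exact sequence of Koszul homology, and in (b) the two Koszul complexes are isomorphic. Part (c) follows from (a) and the kernel--cokernel sequence of a composition.
\end{fact}

We can now state the obstruction. The ring $Q$ in it is not assumed to contain a field.

\begin{prop}\label{prop:divide}
Let $(R,\m)$ be a complete local ring of depth $d$, and let $x,y,z\in\m$ satisfy $xy=z^n$ for some $n\geq1$. Assume that $\DD^{d+1}(R)$ and $\DD^d(R)/x\DD^d(R)$ have finite length. Let $R\to R'$ be a flat local homomorphism with $r:=\len(R'/\m R')<\infty$. Suppose that $R'=Q/(w)$, where $(Q,\n)$ is a complete local ring and
\[
w=\tilde x\tilde y-\tilde z^{\,n}
\]
is $Q$-regular, for some lifts $\tilde x,\tilde y,\tilde z\in Q$ of the images of $x,y,z$. Then $n$ divides $r\,\chi(x;\DD^d(R))$.
\end{prop}

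\begin{proof}
The ideal $\m R'$ is primary to the maximal ideal of $R'$, so flat base change gives $\HH^i_\n(R')\cong\HH^i_\m(R)\otimes_RR'$ for all $i$. The exact functor $-\otimes_RR'$ multiplies lengths by $r$. Matlis duality preserves lengths and interchanges the kernel and the cokernel of $x$. It follows that $R'$ has depth $d$, that $\DD^{d+1}(R')$ and $\DD^d(R')/x\DD^d(R')$ have finite length, and that
\begin{equation}\label{eq:flat}
\chi(x;\DD^d(R'))=r\,\chi(x;\DD^d(R)).
\end{equation}

Since $Q$ has depth $d+1$, the sequence $0\to Q\xrightarrow{w}Q\to R'\to0$ yields an exact sequence
\[
0\to\HH^d_\n(R')\to\HH^{d+1}_\n(Q)\xrightarrow{\ w\ }\HH^{d+1}_\n(Q)\to\HH^{d+1}_\n(R').
\]
Put $L=\DD^{d+1}(Q)$. Dualizing, we obtain an exact sequence
\[
\DD^{d+1}(R')\to L\xrightarrow{\ w\ }L\to\DD^d(R')\to0 .
\]
Thus $L/wL\cong\DD^d(R')$, and both $(0:_Lw)$ and $L/(w,\tilde x)L$ have finite length. By Lemma \ref{lem:count} we have $\chi(\tilde x;(0:_Lw))=0$. Since $\tilde z^{\,n}=\tilde y\tilde x-w$, the three parts of Fact \ref{fact:chi} give, in order, the equalities
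\[
\chi(x;\DD^d(R'))=\chi(w,\tilde x;L)=\chi(\tilde x,\tilde z^{\,n};L)=n\,\chi(\tilde x,\tilde z;L).
\]
Comparison with \eqref{eq:flat} finishes the proof.
\end{proof}

To apply the proposition we need rings with prescribed modules $\DD^d$ and $\DD^{d+1}$. Let $B$ be a noetherian ring and $X=(X_2\to X_1\to X_0)$ a complex of finitely generated free $B$-modules. Put $S=B[t_1,t_2]$, let $K$ be the Koszul complex on $t_1,t_2$ over $S$, and set $Y=X\otimes_BK$. Writing $(-)^*=\Hom_S(-,S)$, we define
\[
T(X)=\coker(Y_1^*\to Y_2^*)\qquad\text{and}\qquad B\{X\}=S\ltimes T(X),
\]
where $\ltimes$ denotes the trivial extension. For a maximal ideal $\mathfrak a$ of $B$, we refer to the maximal ideal $(\mathfrak a,t_1,t_2)\ltimes T(X)$ of $B\{X\}$ as the \emph{origin over $\mathfrak a$}.

\begin{lem}\label{lem:ring}
With this notation the following hold.
\begin{enumerate}[(a)]
\item The ring $B\{X\}$ is flat over $B$, and $B\{X\}\otimes_BB'\cong B'\{X\otimes_BB'\}$ for every noetherian $B$-algebra $B'$.
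\item Assume that $B_{\mathfrak a}$ is Gorenstein of dimension $d$, and let $R$ be the completion of $B\{X\}$ at the origin over $\mathfrak a$. Then $\dim(R)=d+2$ and $\DD^i(R)=0$ for $i<d$. As modules over the completion of $B$ at $\mathfrak a$, the modules $\DD^d(R)$ and $\DD^{d+1}(R)$ are the completions of $\HH_0(X)$ and $\HH_1(X)$, respectively.
\end{enumerate}
\end{lem}

\begin{proof}
The complex $K^*$ is a bounded complex of free $B$-modules whose only cohomology is $B$, in degree $2$. Over $B$ it is therefore homotopy equivalent to that cohomology. For every $B$-module $N$ it follows that
\[
\HH^i(Y^*\otimes_BN)\cong\HH^{i-2}(\Hom_B(X,N)),
\]
and this vanishes for $i=0,1$. Taking $N=B$ shows that
\[
0\to Y_0^*\to Y_1^*\to Y_2^*\to T(X)\to0
\]
is a free resolution over $S$, and hence over $B$. Taking $N$ arbitrary then gives $\Tor^B_1(T(X),N)=0$. Since cokernels commute with base change, (a) follows.

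The same resolution gives $\Ext^i_S(T(X),S)=0$ for $i>2$, as well as
\[
\Ext^2_S(T(X),S)\cong\HH_0(Y)\cong\HH_0(X),\qquad
\Ext^1_S(T(X),S)\cong\HH_1(Y)\cong\HH_1(X).
\]
The completion $\widehat S$ of $S$ at $(\mathfrak a,t_1,t_2)$ is Gorenstein of dimension $d+2$, and $R=\widehat S\oplus\widehat{T(X)}$ as an $\widehat S$-module. Local duality gives $\DD^i(R)\cong\Ext_{\widehat S}^{d+2-i}(R,\widehat S)$, which proves (b).
\end{proof}

Fix a field $k$ and an integer $n\geq2$. Put $j=n+1$ and
\[
P=k[x,y,z],\qquad f=xy-z^n,\qquad A=P/(f).
\]
Because $x^jy^j=z^{jn}$ in $A$, we have a complex
\[
X\colon\qquad A^2\xrightarrow{\ \left[\begin{smallmatrix}x^j&-z^j\\-z^{j(n-1)}&y^j\end{smallmatrix}\right]\ }A^2\xrightarrow{\ \left[\begin{smallmatrix}y^j&z^j\end{smallmatrix}\right]\ }A .
\]
Let $R_0=A\{X\}$, let $\m_0$ be its origin over $(x,y,z)$, and let $(R,\m)$ be the completion of $R_0$ at $\m_0$. The matrices
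\[
\varphi=\begin{bmatrix}x&z\\z^{n-1}&y\end{bmatrix},\qquad
\psi=\begin{bmatrix}y&-z\\-z^{n-1}&x\end{bmatrix}
\]
satisfy $\varphi\psi=\psi\varphi=(xy-z^n)I_2$ over $\mathbb Z[x,y,z]$. Set $M=\coker(\varphi\colon R^2\to R^2)$.

\begin{thm}\label{thm:main}
The ring $R$ and the module $M$ have the following properties:
\begin{enumerate}[(a)]
\item $R$ has dimension $4$ and depth $2$, and the minimal free resolution of $M$ is given by $\varphi$ and $\psi$ alternately;
\item there is a quasi-deformation $R\to R'\leftarrow Q$ with closed fibre $k[v]/(v^n)$, in which $R'$ is free of rank $n$ over $R$ and $\pd_Q(M\otimes_RR')=\pd_Q(R')=1$; and
\item if $R\to R'\leftarrow Q$ is any quasi-deformation adapted to $M$, then $n$ divides $\len((R'/\m R')_\q)$ for every prime $\q$ of $R'$ minimal over $\m R'$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The module $\HH_0(X)=A/(y^j,z^j)$ has nonzero completion at $(x,y,z)$. Lemma \ref{lem:ring}(b) therefore gives the dimension and depth of $R$. Since $f$ is regular on $P$, the periodic complex defined by $\varphi$ and $\psi$ is exact over $A$. It stays exact over $R$, which is flat over $A$ by Lemma \ref{lem:ring}(a). It is minimal because $n\geq2$.

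(b) We lift $X$ to a finite free extension of $P$. Define elements of $P$ by
\[
c_i=\binom{n+1}{i}z^i\quad(0\leq i\leq n-1),\qquad c_n=(n+1)z^n+f .
\]
Expanding $(xy)^j=(z^n+f)^{n+1}$ and using $n(n+1-i)=j(n-i)+i$, we find that
\begin{equation}\label{eq:binomial}
x^jy^j=\sum_{i=0}^nc_i\,(z^j)^{n-i}f^i .
\end{equation}
The polynomial $\theta(V)=\sum_{i=0}^nc_iV^{n-i}$ is monic of degree $n$ and congruent to $V^n$ modulo $(x,y,z)$. Let $P'=P[v]/(\theta(v))$. Over $P'$ we have $\theta(V)=(V-v)\theta_1(V)$ with $\theta_1$ monic of degree $n-1$. Homogenize this identity and evaluate it at $(z^j,f)$. By \eqref{eq:binomial} the result is a factorization
\[
x^jy^j=\zeta\zeta'\quad\text{in }P',\qquad\text{where }\zeta=z^j-vf\text{ and }\zeta'\equiv z^{j(n-1)}\pmod{fP'}.
\]
Consequently
\[
X'\colon\qquad (P')^2\xrightarrow{\ \left[\begin{smallmatrix}x^j&-\zeta\\-\zeta'&y^j\end{smallmatrix}\right]\ }(P')^2\xrightarrow{\ \left[\begin{smallmatrix}y^j&\zeta\end{smallmatrix}\right]\ }P'
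\]
is a complex. For $A'=P'/fP'$ we have $X'\otimes_{P'}A'=X\otimes_AA'$.

Put $Q_0=P'\{X'\}$. By Lemma \ref{lem:ring}(a) this ring is flat over $P'$, hence over $P$, so $f$ is regular on it. The same lemma gives
\[
Q_0/fQ_0\cong R_0\otimes_AA'=R_0[v]/(\theta(v)).
\]
Let $Q$ be the completion of $Q_0$ at the origin over $(x,y,z,v)$. Then $f$ is $Q$-regular and $R':=Q/fQ\cong R[v]/(\theta(v))$. This ring is free of rank $n$ over $R$, with closed fibre $k[v]/(v^n)$. Since $\varphi\psi=\psi\varphi=fI_2$, the map $\varphi\colon Q^2\to Q^2$ is injective and its cokernel is killed by $f$. That cokernel is thus $M\otimes_RR'$, and it has projective dimension $1$ over $Q$.

(c) We first check the hypotheses that Proposition \ref{prop:divide} places on $R$. After inverting $y$, the kernel of $[\,y^j\ z^j\,]$ is generated by the second column of the left-hand matrix of $X$. After inverting $x$, we have
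\[
y^ja+z^jb=z^j\big(x^{-j}z^{j(n-1)}a+b\big).
\]
As $A$ is a domain, the kernel is then generated by the first column. So $\HH_1(X)$ is supported at $(x,y,z)$ only, and $\DD^3(R)$ has finite length by Lemma \ref{lem:ring}(b).

By the same lemma $\DD^2(R)\cong k[[x,y,z]]/(f,y^j,z^j)$. This is a finitely generated $k[[x]]$-module. Inverting $x$ and eliminating $y=z^n/x$ turns it into $k((x))[z]/(z^j)$, so its rank is $j$. Its torsion submodule has finite length and does not contribute to $\chi$. Hence
\begin{equation}\label{eq:index}
\chi(x;\DD^2(R))=j=n+1 .
\end{equation}

Now let $R\to R'\leftarrow Q$ be adapted to $M$, and let $\q$ be minimal over $\m R'$. Localize $R'$ at $\q$ and $Q$ at the preimage of $\q$, and complete both rings. The new diagram is again a quasi-deformation adapted to $M$. We may therefore assume that $(Q,\n)$ is complete and that $R'/\m R'$ has finite length $r$. We must show that $n$ divides $r$.

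Let $J$ be the kernel of $Q\to R'$. Choose lifts $\tilde x,\tilde y,\tilde z\in\n$ of the images of $x,y,z$, and put $w=\tilde x\tilde y-\tilde z^{\,n}\in J$. Substituting the lifts in $\varphi$ and $\psi$ gives matrices over $Q$ whose product, in either order, is $wI_2$. By (a) and flatness, their reductions modulo $J$ resolve $M\otimes_RR'$. Lemma \ref{lem:generator} now shows that $w\notin\n J$. So $J$ has a minimal generating set $w_1,\dots,w_{c-1},w$, and such a set is a regular sequence. Replacing $Q$ by $Q/(w_1,\dots,w_{c-1})$, we arrive at the situation of Proposition \ref{prop:divide} with $d=2$. By \eqref{eq:index} we conclude that $n$ divides $r(n+1)$, and hence that $n$ divides $r$.
\end{proof}

\begin{cor}\label{cor:dims}
One has $\cidim_R(M)=0$ and $\vpd_R(M)=\ucidim_R(M)=\infty$. Moreover, finiteness of upper CI-dimension does not descend along finite free local extensions.
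\end{cor}

\begin{proof}
The CI-dimension of a nonzero module is non-negative \cite[(1.4)]{AGP}, so it is zero by Theorem \ref{thm:main}(b). A regular closed fibre has length one at its minimal prime, so it is excluded by Theorem \ref{thm:main}(c). Finally, for the ring $R'$ in Theorem \ref{thm:main}(b), the diagram $R'=R'\leftarrow Q$ shows that $\ucidim_{R'}(M\otimes_RR')$ is finite.
\end{proof}

Theorem \ref{thm:intro} follows from Theorem \ref{thm:main}, Corollary \ref{cor:dims} and the associativity formula for multiplicities.

\begin{rmk}
The divisibility in Theorem \ref{thm:main}(c) is the only restriction on the length of an artinian closed fibre. Indeed, adjoining a variable $\varepsilon$ with $\varepsilon^m=0$ to the rings $R'$ and $Q$ of part (b) gives an adapted quasi-deformation whose closed fibre has length $mn$. Note also that $R$ has embedding dimension $12$ and that all Betti numbers of $M$ equal $2$, whatever the value of $n$. The size of the closed fibre therefore cannot be bounded in terms of these invariants.
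\end{rmk}

It remains to address localization. We use a variant of the intersection construction of Heinzer, Rotthaus and Wiegand \cite{HRW}, and we include a proof of what we need.

\begin{lem}\label{lem:glue}
Let $U\to C$ be a ring homomorphism and $u\in U$ an element that is a non-zero-divisor on $C$. Assume that $U\to C/u^mC$ is surjective for all $m\geq1$ and that $U[1/u]\to C[1/u]$ is flat. Let $E$ be the fibre product of $U[1/u]$ and $C$ over $C[1/u]$. Then we have the following:
\begin{enumerate}[(a)]
\item $E[1/u]\cong U[1/u]$ and $E/u^mE\cong C/u^mC$ for all $m\geq1$; and
\item $E\to C$ is flat.
\end{enumerate}
\end{lem}

\begin{proof}
The first isomorphism holds because localization commutes with fibre products. The map $E\to C/u^mC$ is surjective, since $U\to C$ factors through $E$. If $(g,u^mc)$ lies in $E$, then so does $(g/u^m,c)$. Hence the kernel is $u^mE$, which proves (a).

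The element $u$ is a non-zero-divisor on both $E$ and $C$. If $N$ is an $E$-module with $uN=0$, then
\[
\Tor_i^E(N,C)\cong\Tor_i^{E/uE}(N,C/uC)=0\quad\text{for } i>0.
\]
Passing to extensions and direct limits, we get the same vanishing whenever $N[1/u]=0$. For an arbitrary $N$, the flatness hypothesis gives $\Tor_i^E(N[1/u],C)=0$ for $i>0$. The kernel and the cokernel of $N\to N[1/u]$ vanish after inverting $u$. It follows that $\Tor^E_1(N,C)=0$, which proves (b).
\end{proof}

\begin{prop}\label{prop:local}
Let $k$ be an infinite field. There exist a local $k$-algebra $\Lambda$, a prime ideal $\p$ and a finitely generated $\Lambda$-module $N$ such that $\vpd_\Lambda(N)<\infty$ and $\ucidim_{\Lambda_\p}(N_\p)=\infty$.
\end{prop}

\begin{proof}
Fix $n\geq 2$, and let $R_0$, $\theta$, $R'$ and $Q$ be as in the proof of Theorem \ref{thm:main}(b). Put $R_0'=R_0[v]/(\theta(v))$. Choose a power series $\sigma\in uk[[u]]$ that is transcendental over $k(u)$. Set
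\[
U=R_0[u,b]\qquad\text{and}\qquad C=R_0'\otimes_kk[[u]],
\]
where $u$ and $b$ are variables. The ring $C$ is noetherian, being of finite type over $k[[u]]$. Let $U\to C$ be the homomorphism of $R_0[u]$-algebras with $b\mapsto v+\sigma$. Since $\sigma$ is congruent to a polynomial modulo $u^m$, the map $U\to C/u^mC$ is surjective. The map $U\to C$ factors as
\[
U\longrightarrow U[s]/(\theta(b-s))\cong R_0'\otimes_kk[u,s]\xrightarrow{\ s\mapsto\sigma\ }C,
\]
where the isomorphism sends $b-s$ to $v$. The first arrow is a finite free extension. After inverting $u$, the second is a base change of the embedding $k[u^{\pm1},s]\to k((u))$ of a domain into a field, so it is flat. Thus Lemma \ref{lem:glue} applies; let $E$ be the resulting ring.

Let $\mathfrak M$ be the maximal ideal $(\m_0,v,u)C$, and let $\Lambda$ be the localization of $E$ at the preimage of $\mathfrak M$. The map $\Lambda\to C_{\mathfrak M}$ is faithfully flat, so $\Lambda$ is noetherian. By Lemma \ref{lem:glue}(a) the two rings have the same completion, namely
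\[
R'[[u]]=Q[[u]]/(f).
\]
Put $N=\coker(\varphi\colon\Lambda^2\to\Lambda^2)$. Its completion is the cokernel of the injective map $\varphi$ on $Q[[u]]^2$. Since the residue field $k$ is infinite, this shows that $\vpd_\Lambda(N)<\infty$.

Let $\p$ be the kernel of $\Lambda\to C_{\mathfrak M}/(\m_0,v)C_{\mathfrak M}=k[[u]]$. The transcendence of $\sigma$ implies that $\p$ contracts to $\m_0U$ in $U$. Because $u\notin\p$, Lemma \ref{lem:glue}(a) gives
\[
\Lambda_\p\cong U_{\m_0U}\cong\big(R_0\otimes_kk(u,b)\big)_{(\m_0)} .
\]
The completions of $\Lambda_\p$ and $N_\p$ are therefore the ring and the module of Theorem \ref{thm:main}, constructed over the field $k(u,b)$. Completing a quasi-deformation of $\Lambda_\p$ that is adapted to $N_\p$ and has regular closed fibre would produce one with the same properties for the completions. By Corollary \ref{cor:dims} there is none.
\end{proof}

This proves Corollary \ref{cor:intro}. The ring $\Lambda$ is not excellent: localizing $\widehat\Lambda$ at a prime minimal over $\p\widehat\Lambda$ gives a quasi-deformation adapted to $N_\p$, so the formal fibre at $\p$ cannot be reduced.

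Three examples close the paper. The first spells out the smallest case of Theorem \ref{thm:main}.

\begin{ex}
Let $n=2$, so that $f=xy-z^2$ and $\theta(V)=V^2+3zV+3z^2+f$. In $P'=P[v]/(\theta(v))$ one has
\[
x^3y^3=(z^3-vf)\big(z^3+(3z+v)f\big).
\]
Here $\DD^2(R)\cong k[[x,y,z]]/(f,y^3,z^3)$ and $\chi(x;\DD^2(R))=3$. Since this number is odd, no quasi-deformation with $R'=R$ is adapted to $M$. The quadratic extension $R[v]/(\theta(v))$ doubles the number, and that ring does have the required deformation.
\end{ex}

The second example shows that the hypothesis on $\DD^{d+1}(R)$ in Proposition \ref{prop:divide} cannot be dropped.

\begin{ex}
Keep $A=P/(xy-z^n)$ with $n\geq2$, but take for $X$ the Koszul complex on $y,z$ over $A$. Let $R$ be the completion of $A\{X\}$ at the origin over $(x,y,z)$. The complex $X$ lifts to $P$, so Lemma \ref{lem:ring}(a) gives $R=Q/(xy-z^n)$ with $Q$ complete and $xy-z^n$ regular on $Q$. Thus one may take $r=1$. On the other hand $\DD^2(R)\cong k[[x]]$, so $\chi(x;\DD^2(R))=1$ is not divisible by $n$. In this case $\DD^3(R)\cong k[[x]]$ has infinite length.
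\end{ex}

In the last example the sign of the length count is enough, as in \cite{BL}, and no flat extension helps. Exact zero-divisors with this behavior were first found, by another method, in \cite[Theorem 3.5]{AHS}.

\begin{ex}
Let $B=k[x,y]/(xy)$ and $X=(B\xrightarrow{x}B\xrightarrow{y}B)$. Let $R$ be the completion of $B\{X\}$ at the origin over $(x,y)$. By Lemma \ref{lem:ring}, the ring $R$ has depth $1$, with $\DD^1(R)\cong k[[x]]$ and $\DD^2(R)=0$, and $R/(x)$ is resolved by $x$ and $y$ alternately. Suppose that some quasi-deformation is adapted to $R/(x)$. As in the proof of Theorem \ref{thm:main}(c), we may assume that $Q$ is complete, that the closed fibre has finite length $r$, and that $R'=Q/(\tilde x\tilde y)$ with $\tilde x\tilde y$ regular. Proposition \ref{prop:divide}, applied with $z=0$ and $\tilde z=0$, shows that $r\,\chi(x;\DD^1(R))$ is divisible by every positive integer. This number is positive by Lemma \ref{lem:count}, a contradiction. Hence $\cidim_R(R/(x))=\infty$.
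\end{ex}

\section*{Acknowledgments}
Besides the length count of Beck and Leamer, several ingredients have earlier sources. Prescribing local cohomology by dualizing a resolution and forming a trivial extension follows Evans and Griffith \cite{EG} and Goto \cite{Goto}. Obstructions to lifting modules along a regular element were studied by Hochster \cite{Hochster} and Dao \cite{Dao}, and the use of intersection multiplicities for this purpose is classical. The complex in Lemma \ref{lem:generator} is of the kind used in \cite{AB}. Lemma \ref{lem:glue} is a form of the flatness criterion of \cite{HRW}.

\end{document}
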